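\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title[Superrigid projective spaces]{Equivariant superrigidity of projective spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geqslant 3$ and every prime power $q$, we prove that $\PP^n$ is birationally superrigid with respect to $\mathrm{PSL}_{n+1}(\FF_q)$,
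and we compute its equivariant $\alpha$-invariant.
We also show that $\mathrm{PGL}_{n+1}(\FF_q)$ is a maximal finite subgroup of the Cremona group of rank $n$ over $\FF_q$.
\end{abstract}

\maketitle

\tableofcontents

Unless another field is named, we work over an algebraically closed field $\Bbbk$ of characteristic $p>0$, and $q$ denotes a power of $p$.

\section{Introduction}
\label{section:intro}

Let $G$ be a finite group of automorphisms of $\PP^n$.
The space $\PP^n$ is \emph{$G$-birationally rigid} if it is the only $G$-Mori fibre space in its $G$-birational class.
It is \emph{$G$-birationally superrigid} if every $G$-birational map from it to a $G$-Mori fibre space is an isomorphism~\cite{CSbook}.
Over the complex numbers, the following is known:
\begin{enumerate}[(I)]
\item for $n=2$ and $n=3$, all groups for which $\PP^n$ is rigid have been found \cite{Sakovics,CS};
\item for $n\in\{4,5,7\}$, there is a group for which $\PP^n$ is superrigid \cite[Theorems~C, D, E]{CMS};
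\item for each $n\geqslant 3$, the groups for which $\PP^n$ is rigid form finitely many conjugacy classes \cite[Corollary~B]{CMS}.
\end{enumerate}

Cheltsov, Mangolte and Shramov ask for which groups $\PP^n$ is $G$-birationally rigid, both over $\mathbb{C}$ and over non-closed fields \cite[Question~1.3]{CMS}.
The proofs of (I) and (II) treat one dimension at a time, and we know of no published example with $n\geqslant 8$ over any field.
This leaves the existence problem: can projective spaces of arbitrarily large dimension be equivariantly birationally rigid?

We solve this problem in every positive characteristic. Set
$$
\Gamma=\mathrm{PSL}_{n+1}(\FF_q)\subset\mathrm{PGL}_{n+1}(\Bbbk).
$$

\begin{maintheorem*}
Let $n\geqslant 3$, and let $G$ be a finite subgroup of $\mathrm{PGL}_{n+1}(\Bbbk)$ that contains~$\Gamma$.
Then $\PP^n$ is $G$-birationally superrigid.
More precisely, let $\chi\colon\PP^n\dashrightarrow Y$ be a $G$-birational map to a normal projective $G$-variety such that $K_Y$ is $\QQ$-Cartier.
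\begin{enumerate}[\normalfont(1)]
\item If $Y$ is a Fano variety with canonical singularities, then $\chi$ is an isomorphism.
\item If $\pi\colon Y\to Z$ is a $G$-morphism onto a projective variety of positive dimension,
then $K_Y\cdot C>0$ for every irreducible curve $C$ that is contracted by $\pi$ and passes through a general point of $Y$.
\end{enumerate}
\end{maintheorem*}

By base change, superrigidity holds over every perfect field that contains $\FF_q$.
Letting $q$ vary, we also see that (III) has no analogue in positive characteristic:

\begin{corollary}
For every $n\geqslant 3$, the group $\mathrm{PGL}_{n+1}(\Bbbk)$ has infinitely many pairwise non-isomorphic finite subgroups $G$ for which $\PP^n$ is $G$-birationally superrigid.
\end{corollary}

To prove Main Theorem, one has to bound the singularities of the pairs $(\PP^n,\frac{n+1}{d}\M)$, where $\M$ is a $\Gamma$-invariant mobile linear system of degree $d$.
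Here \emph{mobile} means of positive dimension and without fixed components.
The difficult case is that of small $q$ and large $n$, when these pairs have points of large multiplicity.

\begin{example}
\label{example:points}
The forms $x_i^qx_j-x_ix_j^q$ span a $\Gamma$-invariant mobile linear system of degree $q+1$.
The corresponding pair has multiplicity $\frac{n+1}{q+1}$ at every $\FF_q$-point of $\PP^n$.
\end{example}

Moreover, the required bound fails for other large finite groups of Lie type.

\begin{example}
\label{example:unitary}
The unitary group $\mathrm{PGU}_{n+1}(q)\subset\mathrm{PGL}_{n+1}(\FF_{q^2})$ preserves the mobile pencil spanned by
$$
\Big(\sum x_i^{q+1}\Big)^{q^2-q+1}\quad\text{and}\quad\sum x_i^{q^3+1}.
$$
If $n>q^3$, the corresponding pair is not canonical along the base locus of this pencil.
\end{example}

For the group $\Gamma$, we obtain a sharp bound on the singularities of all invariant divisors.
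Recall that $\alpha_\Gamma(\PP^n)$ is the supremum of the numbers $c$ such that $(\PP^n,cD)$ is log canonical for all effective $\Gamma$-invariant $\QQ$-divisors $D\sim_{\QQ}-K_{\PP^n}$.

\begin{theorem}
\label{theorem:alpha}
If $n\geqslant 3$, then
$$
\alpha_\Gamma\big(\PP^n\big)=\frac{n}{n+1}\cdot\frac{q^{n+1}-1}{q^n-1}.
$$
\end{theorem}

These numbers are unbounded, whereas the $\alpha$-invariants of complex projective spaces with respect to finite groups are bounded by an absolute constant \cite{Tiep}.

The same estimates give a criterion for a Cremona transformation to be linear.

\begin{theorem}
\label{theorem:linear}
Let $n\geqslant 3$ and $\gamma\in\mathrm{Bir}(\PP^n)$.
Suppose that a mobile linear system $\M$ on $\PP^n$ and its proper transform $\gamma(\M)$ are both $\Gamma$-invariant.
Then $\gamma\in\mathrm{PGL}_{n+1}(\Bbbk)$.
\end{theorem}

\begin{corollary}
\label{corollary:maximal}
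Let $n\geqslant 3$.
\begin{enumerate}[\normalfont(a)]
\item The normalizer of $\Gamma$ in $\mathrm{Bir}(\PP^n)$ is $\mathrm{PGL}_{n+1}(\FF_q)$.
\item Every finite subgroup of $\mathrm{Bir}(\PP^n)$ that contains $\Gamma$ lies in $\mathrm{PGL}_{n+1}(\Bbbk)$.
\item The group $\mathrm{PGL}_{n+1}(\FF_q)$ is a maximal finite subgroup of $\mathrm{Bir}(\PP^n_{\FF_q})$.
\end{enumerate}
\end{corollary}

The closest earlier result that we know in positive characteristic is due to R\'emy, Thuillier and Werner \cite{RTW}.
For $n\geqslant 3$, it is a special case of Theorem~\ref{theorem:linear}.

\begin{example}
\label{example:Drinfeld}
Let $\Omega\subset\PP^n$ be the complement of all hyperplanes defined over $\FF_q$.
It is proved in \cite{RTW} that all automorphisms of $\Omega$ are linear.
To recover this, consider the forms $\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_n}{u_n}$, where the $u_i$ are invertible functions on $\Omega$.
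They span a finite-dimensional vector space of dimension at least two, which is preserved by $\mathrm{Aut}(\Omega)$.
Since $\mathrm{Aut}(\Omega)$ contains $\Gamma$, Theorem~\ref{theorem:linear} applies to the mobile linear system defined by this space.
\end{example}

\begin{remark}
Our argument relies on additive polynomials, and it does not decide the existence problem over $\mathbb{C}$.
Nor do we classify all subgroups of $\mathrm{PGL}_{n+1}(\Bbbk)$ for which $\PP^n$ is rigid.
\end{remark}

The proofs use neither resolution of singularities nor vanishing theorems.
In Section~\ref{section:jets}, we collect the facts on jets that replace them.
Section~\ref{section:invariants} contains the main step: near a point of a subspace defined over $\FF_q$, an invariant polynomial is controlled by an invariant of much smaller degree in fewer variables.
In Section~\ref{section:projective}, we deduce Theorem~\ref{theorem:alpha} and show that all invariant mobile pairs $(\PP^n,\frac{n+1}{d}\M)$ are terminal.
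Main Theorem, Theorem~\ref{theorem:linear} and Corollary~\ref{corollary:maximal} are proved in Section~\ref{section:proof}.

\section{Jets and log canonical thresholds}
\label{section:jets}

Let $X$ be a smooth variety.
A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $W$ equipped with a birational morphism $\rho\colon W\to X$.
Its \emph{centre} is the closure of $\rho(E)$, and $E$ is \emph{exceptional} if the centre has codimension at least two.
We write $a(E)$ for the coefficient of $E$ in $K_W-\rho^*K_X$, and we put $A(E)=a(E)+1$.
Terminal, canonical and log canonical singularities are always defined using all divisors over a variety.

\begin{lemma}
\label{lemma:discrepancy}
Let $E$ be a divisor over $X$ with centre $Z$. Then $A(E)\geqslant\codim Z$.
If $E$ is exceptional and $A(E)=2$, then $\codim Z=2$ and $\ord_E=\mult_Z$.
\end{lemma}

\begin{proof}
After shrinking $X$, we have \'etale coordinates $u_i$ with $Z=\{u_1=\cdots=u_c=0\}$.
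Let $s$ be a local equation of $E$ at its generic point.
Then $s$ divides $u_1,\ldots,u_c$, so $s^{c-1}$ divides $du_1\wedge\cdots\wedge du_c$. This gives $a(E)\geqslant c-1$.

If $E$ is exceptional and $a(E)=1$, it follows that $c=2$.
Let $X'\to X$ be the blow up of $Z$, with exceptional divisor $F$.
Then $1=a_{X'}(E)+\ord_E(F)$ and $\ord_E(F)\geqslant 1$, so $a_{X'}(E)=0$.
By the first assertion, the centre of $E$ on $X'$ is a divisor, and this divisor must be $F$.
\end{proof}

For $m\geqslant 1$, let $J_m(X)$ be the scheme of morphisms $\mathrm{Spec}\,\Bbbk[t]/(t^m)\to X$.
It is smooth of dimension $m\dim X$.
An effective divisor $D$ on $X$ gives a closed subscheme $J_m(D)\subset J_m(X)$.
The following formula was proved by Musta\c{t}\u{a} \cite{Mustata} in characteristic zero, and by Zhu in positive characteristic.

\begin{theorem}[{\cite{Zhu}}]
\label{theorem:Zhu}
Let $D$ be a non-zero effective divisor on a smooth variety $X$. Then
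$$
\inf_E\frac{A(E)}{\ord_E(D)}=\inf_{m\geqslant 1}\frac{\codim\big(J_m(D),J_m(X)\big)}{m},
$$
where $E$ runs over the divisors over $X$ with $\ord_E(D)>0$.
\end{theorem}

For a closed point $P\in D$, let $\codim_P$ denote the local codimension at the constant jet based at $P$, and put
$$
c_P(D)=\inf_{m\geqslant 1}\frac{\codim_P\big(J_m(D),J_m(X)\big)}{m}.
$$
For $P\notin D$, put $c_P(D)=\infty$. We read a positive number divided by zero as $\infty$.
If $D$ is the divisor of a function $f$, we also write $J_m(f)$ and $c_P(f)$.

A smooth morphism induces smooth morphisms of jet schemes, so $c_P(D)$ is unchanged by smooth pullback.
Next, an irreducible component of $J_m(D)$ is closed and is preserved by the rescalings $t\mapsto st$.
Hence, if it contains some jet based at $P$, it contains the constant one.
Together with Theorem~\ref{theorem:Zhu}, this gives

\begin{corollary}
\label{corollary:Zhu}
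Let $U\subset X$ be open, and suppose that $c_P(D)\geqslant c$ for all $P\in U$.
Then $J_m(D\cap U)$ has codimension at least $cm$ in $J_m(U)$ for every $m$, and
$$
c\cdot\ord_E(D)\leqslant A(E)
$$
for every divisor $E$ over $X$ whose centre meets $U$.
\end{corollary}

The next three lemmas are versions of standard properties of complex log canonical thresholds, cf.~\cite{Mustata}.
We give proofs that work in every characteristic.

\begin{lemma}
\label{lemma:initial}
Give the variables $x_1,\ldots,x_N$ non-negative integer weights $w_1,\ldots,w_N$.
Let $f$ be a non-zero polynomial, and let $f_w$ be its part of lowest weight. Then $c_0(f)\geqslant c_0(f_w)$.
\end{lemma}

\begin{proof}
We may assume that $f(0)=0$. Let $e$ be the weight of $f_w$, and put
$$
F_s=s^{-e}f\big(s^{w_1}x_1,\ldots,s^{w_N}x_N\big).
$$
This is a polynomial in $s$ and $x$, with $F_0=f_w$.
The schemes $J_m(F_s)$ are the fibres of a morphism to $\mathbb{A}^1$, and the constant jet at the origin gives a section of it.
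For $s\ne 0$, the fibre is isomorphic to $J_m(f)$ by an isomorphism that fixes this jet.
So the claim follows from the upper semicontinuity of local fibre dimension.
\end{proof}

\begin{lemma}
\label{lemma:expansion}
Let $f=\sum_\alpha x^\alpha g_\alpha(y)$ be a non-zero polynomial in two groups of variables $x$ and $y$,
and let $\mu$ be the least $|\alpha|$ with $g_\alpha\ne 0$.
Then, for some $\alpha$ with $g_\alpha\ne 0$, one has
$$
c_0(f)\geqslant\min\Big\{\frac{1}{\mu},\,c_0(g_\alpha)\Big\}.
$$
In particular, $c_0(f)\geqslant 1/\mult_0(f)$ for every non-zero polynomial $f$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}
\label{equation:product}
c_0\big(h(x)g(y)\big)\geqslant\min\big\{c_0(h),c_0(g)\big\}.
\end{equation}
The set $J_m(hg)$ is the union, over $0\leqslant i\leqslant m$, of the closed sets given by $h\equiv 0\bmod t^i$ and $g\equiv 0\bmod t^{m-i}$.
These two conditions involve different variables.
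Hence, if $c\leqslant\min\{c_0(h),c_0(g)\}$, each of these sets has local codimension at least $ci+c(m-i)=cm$ at the constant jet. This proves \eqref{equation:product}.

Now give the variables $y$ weight zero, and give $x_i$ the weight $M+B^i$, where $B>\deg f$ and $M\gg B$.
Then $f_w=x^\alpha g_\alpha(y)$ for a single $\alpha$, and $|\alpha|=\mu$.
The set $J_m(x_i^e)$ has codimension $\lceil m/e\rceil$, so $c_0(x_i^e)=1/e$.
The first assertion follows from Lemma~\ref{lemma:initial} and \eqref{equation:product}.
The second one is the case with no variables $y$.
\end{proof}

\begin{lemma}
\label{lemma:cone}
Let $f$ be a non-zero form of degree $d\geqslant 1$ in $N$ variables.
If $c_P(f)\geqslant N/d$ for all $P\ne 0$, then $c_0(f)\geqslant N/d$.
\end{lemma}

\begin{proof}
Divide $J_m(f)$ into strata according to the largest $j\leqslant m$ such that $t^j$ divides all coordinates of the jet.
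If $jd\geqslant m$, the $j$-th stratum has codimension at least $jN\geqslant mN/d$.
If $jd<m$, it consists of the jets $t^j\delta$, where $\delta\in J_{m-j}(\mathbb{A}^N\setminus\{0\})$ and $f(\delta)\equiv 0\bmod t^{m-jd}$.
By Corollary~\ref{corollary:Zhu}, its codimension is at least
$$
jN+(m-jd)\frac{N}{d}=\frac{mN}{d}.
$$
Thus $J_m(f)$ has codimension at least $mN/d$ for every $m$.
\end{proof}

\section{Invariants of the special linear group}
\label{section:invariants}

In this section, the group $\mathrm{SL}_N(\FF_q)$ acts on $\Bbbk^N$ in the standard way, where $N\geqslant 1$.
The \emph{rank} of a point $P\in\Bbbk^N$ is the dimension of the $\FF_q$-subspace of $\Bbbk$ spanned by its coordinates.
Equivalently, it is the dimension of the smallest linear subspace of $\Bbbk^N$ that is defined over $\FF_q$ and contains $P$.

Points of rank $N$ have long orbits, and this bounds multiplicities there.
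We use the following form of the Schwartz--Zippel lemma with multiplicities. Its proof is adapted from~\cite{DKSS}, where product sets are treated.

\begin{lemma}
\label{lemma:SZ}
Let $\Sigma\subset\Bbbk^N$ be a non-empty finite set, and let $\Sigma_i$ be its projection to the first $i$ coordinates, so that $\Sigma_0$ is a point.
Suppose that all fibres of all maps $\Sigma_i\to\Sigma_{i-1}$ have at least $s$ elements.
If a non-zero polynomial $f$ has multiplicity at least $\mu\in\mathbb{R}$ at every point of $\Sigma$, then $\deg f\geqslant s\mu$.
\end{lemma}

\begin{proof}
We use induction on $N$, starting with the trivial case $N=0$.
Put $x'=(x_1,\ldots,x_{N-1})$. Let $e$ be the degree of $f$ in $x_N$, and let $g(x')$ be the coefficient of $x_N^e$.

Fix $b\in\Sigma_{N-1}$, and write $f=\sum_\alpha(x'-b)^\alpha h_\alpha(x_N)$.
Choose $\alpha$ with $|\alpha|=\mult_b(g)$ such that $(x'-b)^\alpha$ occurs in the expansion of $g$ at $b$.
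Then $h_\alpha$ has degree exactly $e$, and it vanishes to order at least $\mu-|\alpha|$ at $s$ distinct points.
Hence $\mult_b(g)\geqslant\mu-e/s$. This holds for every $b$, so induction gives
$\deg f\geqslant e+\deg g\geqslant e+s(\mu-e/s)=s\mu$.
\end{proof}

\begin{corollary}
\label{corollary:full-rank}
Let $f$ be a non-zero $\mathrm{SL}_N(\FF_q)$-invariant polynomial of degree $d$, and let $P$ be a point of rank $N$.
Then $\mult_P(f)\leqslant d/q^{N-1}$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the orbit of $P$. Since $P$ has rank $N$, the $i$-th coordinate of $gP$ determines the $i$-th row of $g\in\mathrm{SL}_N(\FF_q)$.
Given the previous rows, there are $q^N-q^{i-1}$ choices for this row if $i<N$, and $q^{N-1}$ choices if $i=N$.
So Lemma~\ref{lemma:SZ} applies with $s=q^{N-1}$.
\end{proof}

Put $e_k=(N-k)q^k$ for $0\leqslant k<N$, and put $e_N=q^{N-1}$. Since $q\geqslant 2$, we have
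\begin{equation}
\label{equation:monotone}
N=e_0\leqslant e_1\leqslant\cdots\leqslant e_{N-1}=e_N=q^{N-1}.
\end{equation}

\begin{proposition}
\label{proposition:key}
Let $f\in\Bbbk[x_1,\ldots,x_N]$ be a non-zero $\mathrm{SL}_N(\FF_q)$-invariant polynomial.
\begin{enumerate}[\normalfont(i)]
\item If $f$ is homogeneous of degree $d\geqslant 1$, and $P$ has rank $k\geqslant 1$, then $c_P(f)\geqslant e_k/d$.
\item In all cases, $c_0(f)\geqslant N/\mult_0(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $N$, so we assume (ii) for fewer than $N$ variables.

Let us prove (i). If $k=N$, it follows from Corollary~\ref{corollary:full-rank} and Lemma~\ref{lemma:expansion}.
In particular, (i) holds for $N=1$.
Suppose that $k<N$.
Write $x=(x_1,\ldots,x_k)$, and denote the remaining coordinates by $z=(z_1,\ldots,z_{N-k})$.
Moving $P$ by an element of $\mathrm{SL}_N(\FF_q)$, we may assume that $P=(b,0)$, where $b\in\Bbbk^k$ has rank $k$.

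Let $\Lambda$ be the $\FF_q$-span of $x_1,\ldots,x_k$. Consider the polynomial
$$
\psi(T)=\prod_{\ell\in\Lambda}(T-\ell),
$$
familiar from the theory of Dickson invariants \cite{Dickson}.
It is monic and $\FF_q$-linear in $T$, and it is homogeneous of degree $q^k$ in $x$ and $T$.
Put $y_j=\psi(z_j)$.

The ring $\Bbbk[x,z]$ is a free $\Bbbk[x,y]$-module of rank $q^{k(N-k)}$, with basis the monomials in $z$ whose exponents are all less than $q^k$.
The substitutions $z_j\mapsto z_j+\ell_j$ with $\ell_j\in\Lambda$ form a subgroup of $\mathrm{SL}_N(\FF_q)$ of order $q^{k(N-k)}$, and they fix $x$ and $y$.
So their field of invariants is $\Bbbk(x,y)$, and their ring of invariants is $\Bbbk[x,y]$.
Therefore
$$
f=F(x,y)=\sum_\alpha(x-b)^\alpha g_\alpha(y)
$$
for some polynomials $F$ and $g_\alpha$. Let $\mu$ be the least $|\alpha|$ with $g_\alpha\ne 0$. We make three observations.

\begin{itemize}
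\item The map $(x,z)\mapsto(x,y)$ sends $P$ to $(b,0)$.
It is \'etale at $P$, because $\psi'(0)=\prod_{\ell\ne 0}(-\ell)$ does not vanish at $b$.
Hence $c_P(f)=c_{(b,0)}(F)$.

\item Since $f$ is homogeneous of degree $d$, we have $\deg g_\alpha\leqslant d/q^k$.
Since $\psi$ is $\FF_q$-linear, the subgroup $\mathrm{SL}_{N-k}(\FF_q)$ acts on $y$ by the same matrices as on $z$.
So every $g_\alpha$ is invariant under this subgroup. By induction, every non-zero $g_\alpha$ satisfies
$$
c_0(g_\alpha)\geqslant\frac{N-k}{\mult_0(g_\alpha)}\geqslant\frac{(N-k)q^k}{d}=\frac{e_k}{d}.
$$

\item The polynomial $f$ has multiplicity at least $\mu$ at every point of the affine subspace $\{x=b\}$.
This subspace contains points of rank $N$, because $\Bbbk$ has infinite dimension over $\FF_q$.
So Corollary~\ref{corollary:full-rank} and \eqref{equation:monotone} give $1/\mu\geqslant q^{N-1}/d\geqslant e_k/d$.
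\end{itemize}

Lemma~\ref{lemma:expansion}, applied to $F$ at the point $(b,0)$, now gives (i).

To prove (ii), we may assume that $d=\mult_0(f)$ is positive.
The homogeneous part of $f$ of degree $d$ is invariant, and Lemma~\ref{lemma:initial} allows us to replace $f$ by it.
By (i) and \eqref{equation:monotone}, we have $c_P(f)\geqslant N/d$ for all $P\ne 0$.
Then $c_0(f)\geqslant N/d$ by Lemma~\ref{lemma:cone}.
\end{proof}

\section{Equivariant geometry of projective space}
\label{section:projective}

We call a linear subspace of $\PP^n$ \emph{rational} if it is defined over $\FF_q$.
The group $\Gamma$ acts transitively on the rational subspaces of each dimension.
Let $\Delta$ be the sum of all rational hyperplanes. For a rational point $P$, put
$$
\theta_n=\frac{\mult_P(\Delta)}{\deg\Delta}=\frac{q^n-1}{q^{n+1}-1}.
$$
Then $\theta_1<\theta_2<\cdots<1/q$.

\begin{lemma}
\label{lemma:rational-points}
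Let $n\geqslant 1$, let $D$ be an effective $\Gamma$-invariant divisor on $\PP^n$, and let $P$ be a rational point.
Then $\mult_P(D)\leqslant\theta_n\deg D$.
\end{lemma}

\begin{proof}
For $n=1$, this holds because the orbit of $P$ has $q+1$ points.
For $n>1$, write $D=b\Delta+D'$, where $b\geqslant 0$ and $D'$ is an effective invariant divisor that contains no rational hyperplane.
Let $H$ be a rational hyperplane through $P$. The divisor $D'|_H$ is invariant under $\mathrm{PSL}_n(\FF_q)$, so induction gives
$$
\mult_P(D')\leqslant\mult_P\big(D'|_H\big)\leqslant\theta_{n-1}\deg D'\leqslant\theta_n\deg D'.
$$
Adding $b\Delta$ proves the lemma.
\end{proof}

From now on, we assume that $n\geqslant 3$.

\begin{proposition}
\label{proposition:divisors}
Let $D$ be an effective $\Gamma$-invariant divisor of degree $d\geqslant 1$ on $\PP^n$, and let $E$ be a divisor over $\PP^n$. Then
\begin{equation}
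\label{equation:all}
\ord_E(D)\leqslant\frac{\theta_n d}{n}A(E).
\end{equation}
If the centre of $E$ is not a rational point, then
\begin{equation}
\label{equation:non-rational}
\ord_E(D)\leqslant\frac{d}{(n-1)q^2}A(E).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $D$ by a multiple, we may assume that its equation $f$ is invariant under $\mathrm{SL}_{n+1}(\FF_q)$.
A point $P\in\PP^n$ that is not rational comes from a vector of rank at least two.
The projection $\mathbb{A}^{n+1}\setminus\{0\}\to\PP^n$ is smooth, so Proposition~\ref{proposition:key}(i) and \eqref{equation:monotone}, with $N=n+1$, give
$$
c_P(D)\geqslant\frac{e_2}{d}=\frac{(n-1)q^2}{d}.
$$
Such points form an open set, and \eqref{equation:non-rational} follows from Corollary~\ref{corollary:Zhu}.

Now let $P$ be rational. We may assume that $P=[1:0:\cdots:0]$.
The polynomial $f(1,x_1,\ldots,x_n)$ is invariant under $\mathrm{SL}_n(\FF_q)$.
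By Proposition~\ref{proposition:key}(ii) and Lemma~\ref{lemma:rational-points},
$$
c_P(D)\geqslant\frac{n}{\mult_P(D)}\geqslant\frac{n}{\theta_n d}.
$$
The bound $c_P(D)\geqslant n/(\theta_nd)$ also holds at all other points, because
$$
\frac{n}{(n-1)\theta_n}=\frac{n}{n-1}\Big(q+\frac{q-1}{q^n-1}\Big)\leqslant\frac{3}{2}\Big(q+\frac{1}{7}\Big)<q^2.
$$
So \eqref{equation:all} follows from Corollary~\ref{corollary:Zhu} with $U=\PP^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:alpha}]
The inequality \eqref{equation:all} gives $\alpha_\Gamma(\PP^n)\geqslant n/((n+1)\theta_n)$.
It is an equality when $D=\Delta$ and $E$ is the exceptional divisor of the blow up of a rational point, since then $A(E)=n$.
\end{proof}

For a linear system $\M$, let $\ord_E(\M)$ be the minimum of $\ord_E(M)$ over all $M\in\M$.

\begin{proposition}
\label{proposition:terminal}
Let $\M$ be a $\Gamma$-invariant mobile linear system of degree $d$ on $\PP^n$, and let $\lambda=\frac{n+1}{d}$.
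Then $(\PP^n,\lambda\M)$ is terminal, that is,
$$
\lambda\ord_E(\M)<a(E)
$$
for every exceptional divisor $E$ over $\PP^n$.
\end{proposition}

\begin{proof}
Take $M\in\M$, and put $D=\sum_{g\in\Gamma}g(M)$.
Then $D$ is invariant, its degree is $|\Gamma|d$, and $\ord_E(D)\geqslant|\Gamma|\ord_E(\M)$.
Hence \eqref{equation:all} and \eqref{equation:non-rational} hold with $\M$ in place of $D$.
For the same reason, Corollary~\ref{corollary:full-rank} shows that $\mult_P(\M)\leqslant d/q^n$ for $P\notin\Delta$.

Suppose that the centre of $E$ is a rational point. Then $A(E)\geqslant n$ by Lemma~\ref{lemma:discrepancy}.
Since $\theta_n<\frac12$ and $n\geqslant 3$, the inequality \eqref{equation:all} gives
$$
\lambda\ord_E(\M)<\frac{n+1}{2n}A(E)\leqslant\frac{n-1}{n}A(E)\leqslant A(E)-1=a(E).
$$

For any other centre, we have $A(E)\geqslant 2$, and \eqref{equation:non-rational} gives
$$
\lambda\ord_E(\M)\leqslant\frac{n+1}{(n-1)q^2}A(E)\leqslant\frac{1}{2}A(E)\leqslant a(E).
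$$
Suppose that all three inequalities are equalities. Then $n=3$, $q=2$ and $A(E)=2$.
By Lemma~\ref{lemma:discrepancy}, the centre of $E$ is a curve $C$ with $\mult_C(\M)=d/4$.
Let $\mathcal{C}$ be the union of the $\Gamma$-translates of $C$.
Intersecting two general members of $\M$, we get $(d/4)^2\deg\mathcal{C}\leqslant d^2$, so $\deg\mathcal{C}\leqslant 16$.
There are three cases.
\begin{itemize}
\item The curve $C$ lies in no rational plane. Then $\mult_C(\M)\leqslant d/8$.
\item The curve $C$ lies in exactly one rational plane.
Then the components of $\mathcal{C}$ in each of the $15$ rational planes form a curve invariant under $\mathrm{SL}_3(\FF_2)$.
This group has no invariant line in $\PP^2$, so $\deg\mathcal{C}\geqslant 30$.
\item The curve $C$ lies in two rational planes. Then $\mathcal{C}$ consists of all $35$ rational lines.
\end{itemize}
Each case is contradictory.
\end{proof}

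\section{The proof of Main Theorem}
\label{section:proof}

What remains is the Noether--Fano argument, see \cite{Corti,CSbook}, in its version for terminal pairs, see \cite{Cheltsov}.
We write it out in order to show that no resolution is needed.

Let $\chi\colon\PP^n\dashrightarrow Y$ be a birational map to a normal projective variety.
Let $W$ be the normalization of its graph, with projections $\rho\colon W\to\PP^n$ and $\sigma\colon W\to Y$.
Let $E_1,\ldots,E_r$ be the $\rho$-exceptional prime divisors, let $a_i=a(E_i)$, and let $L$ be a hyperplane in $\PP^n$.

Suppose that $\M$ is a $\Gamma$-invariant mobile linear system of degree $d$ on $\PP^n$.
Put $\lambda=\frac{n+1}{d}$ and $m_i=\ord_{E_i}(\M)$, and let $\M_W$ be the proper transform of $\M$ on $W$.
We have the following equivalences of Weil $\QQ$-divisors:
\begin{align}
\M_W&\sim d\rho^*L-\sum m_iE_i,\label{equation:transform}\\
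K_W+\lambda\M_W&\sim_{\QQ}R,\qquad\text{where } R=\sum(a_i-\lambda m_i)E_i.\label{equation:adjoint}
\end{align}
By Proposition~\ref{proposition:terminal}, every coefficient of $R$ is positive.

\begin{proof}[Proof of Main Theorem]
Let us prove (1). Choose $\ell>0$ such that $H=-\ell K_Y$ is a very ample Cartier divisor.
Let $\M$ be the proper transform of $|H|$ on $\PP^n$.
It is mobile and $\Gamma$-invariant, and $\M_W\sim\sigma^*H$.
Since $Y$ has canonical singularities, $K_W=\sigma^*K_Y+F$ for an effective $\sigma$-exceptional $\QQ$-divisor $F$.
So \eqref{equation:adjoint} becomes
$$
\Big(\lambda-\frac{1}{\ell}\Big)\sigma^*H+F\sim_{\QQ}R.
$$
Pushing this forward to $Y$ gives $\lambda\geqslant 1/\ell$. Pushing it forward to $\PP^n$ gives $\lambda\leqslant 1/\ell$.
Hence $\sigma_*R\sim_{\QQ}0$, which means that every $E_i$ is $\sigma$-exceptional.

Since $Y$ is normal, it follows that $\sum m_iE_i$ is a fixed part of the complete linear system $|\sigma^*H+\sum m_iE_i|$.
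By \eqref{equation:transform}, this system is $|d\rho^*L|$, which has no base points.
Thus all $m_i$ vanish, and $\sigma^*H\sim d\rho^*L$.
The divisor $\rho^*L+\sigma^*H$ is ample, because $W$ is finite over $\PP^n\times Y$.
So both $\rho^*L$ and $\sigma^*H$ are ample.
Then $\rho$ and $\sigma$ are finite birational morphisms onto normal varieties, hence isomorphisms. This proves (1).

Let us prove (2). Choose a very ample divisor $B$ on $Z$ whose class is $G$-invariant.
Let $\M$ be the proper transform of $\pi^*|B|$ on $\PP^n$.
It is mobile and $\Gamma$-invariant, and $\M_W\sim\sigma^*\pi^*B$.
For a small rational $\varepsilon>0$, the divisor $R'=R-\varepsilon\sum m_iE_i$ is effective.
Pushing forward \eqref{equation:transform} and \eqref{equation:adjoint}, we get
\begin{equation}
\label{equation:big}
K_Y+(\lambda+\varepsilon)\pi^*B\sim_{\QQ}\varepsilon d\,\sigma_*\rho^*L+\sigma_*R'.
\end{equation}
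Let $y\in Y$ be a point outside the support of $\sigma_*R'$ near which $\chi^{-1}$ is an isomorphism.
Let $C$ be an irreducible curve through $y$ that is contracted by $\pi$.
Choose $L$ so that it contains $\chi^{-1}(y)$ but not the proper transform of $C$.
Then the right-hand side of \eqref{equation:big} is an effective $\QQ$-Cartier divisor that meets $C$ and does not contain it.
Since $\pi^*B\cdot C=0$, we obtain $K_Y\cdot C>0$. This proves (2).

Finally, let $\pi\colon Y\to Z$ be a $G$-Mori fibre space.
Its fibres have positive dimension, and $-K_Y$ is $\pi$-ample. So $Z$ is a point by (2).
Then $Y$ is a Fano variety with terminal singularities, and $\chi$ is an isomorphism by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:linear}]
We use the notation above with $\chi=\gamma$ and $Y=\PP^n$.
Let $d'$ be the degree of $\gamma(\M)$, and let $\lambda'=\frac{n+1}{d'}$.
Replacing $\gamma$ and $\M$ by $\gamma^{-1}$ and $\gamma(\M)$ if necessary, we may assume that $\lambda\geqslant\lambda'$.
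The proper transform of $\gamma(\M)$ on $W$ is $\M_W$.
So Proposition~\ref{proposition:terminal} gives $K_W+\lambda'\M_W\sim_{\QQ}S$, where $S$ is effective and its support is the union of all $\sigma$-exceptional divisors.
Then
$$
R\sim_{\QQ}S+(\lambda-\lambda')\M_W.
$$
Pushing forward by $\rho$, we get $\lambda=\lambda'$ and $\rho_*S=0$. Pushing forward by $\sigma$, we then get $\sigma_*R=0$.
Hence $\rho$ and $\sigma$ contract the same divisors, so $\gamma$ is an isomorphism in codimension one.
It therefore preserves the effective generator of $\mathrm{Cl}(\PP^n)$, which means that it is linear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:maximal}]
Suppose that $\gamma\in\mathrm{Bir}(\PP^n)$ normalizes $\Gamma$. Then $\gamma(|L|)$ is $\Gamma$-invariant, so $\gamma$ is linear by Theorem~\ref{theorem:linear}.
A non-trivial element of $\Gamma$ fixes at most one hyperplane pointwise, and such a hyperplane is rational by uniqueness.
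Conversely, every rational hyperplane is pointwise fixed by a transvection in $\Gamma$.
So $\gamma$ permutes the rational hyperplanes.
It thus takes a rational projective frame of the dual space to another one, and $\gamma\in\mathrm{PGL}_{n+1}(\FF_q)$.
Since $\Gamma$ is normal in the latter group, this proves (a).

Let $\Theta\subset\mathrm{Bir}(\PP^n)$ be a finite group that contains $\Gamma$.
The $\Theta$-translates of the functions $1$ and $x_1/x_0$ span a finite-dimensional subspace of $\Bbbk(\PP^n)$.
The mobile linear system defined by this subspace is preserved by every element of $\Theta$.
In particular, it is $\Gamma$-invariant, and (b) follows from Theorem~\ref{theorem:linear}.

Finally, (c) follows from (b), because a linear transformation that is defined over $\FF_q$ as a birational map belongs to $\mathrm{PGL}_{n+1}(\FF_q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cheltsov}
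I.~Cheltsov, \emph{Birationally rigid Fano varieties}, Russian Math. Surveys \textbf{60} (2005), 875--965.

\bibitem{CMS}
I.~Cheltsov, F.~Mangolte, C.~Shramov, \emph{On $G$-birational rigidity of projective spaces}, preprint, arXiv:2604.20427 (2026).

\bibitem{CSbook}
I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem{CS}
I.~Cheltsov, C.~Shramov, \emph{Finite collineation groups and birational rigidity}, Selecta Math. \textbf{25} (2019), Paper No.~71.

\bibitem{Corti}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{Dickson}
L.~E.~Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf, M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

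\bibitem{Mustata}
M.~Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{RTW}
B.~R\'emy, A.~Thuillier, A.~Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compos. Math. \textbf{149} (2013), 1211--1224.

\bibitem{Sakovics}
D.~Sakovics, \emph{$G$-birational rigidity of the projective plane}, Eur. J. Math. \textbf{5} (2019), 1090--1105.

\bibitem{Tiep}
P.~H.~Tiep, \emph{The $\alpha$-invariant and Thompson's conjecture}, Forum Math. Pi \textbf{4} (2016), e5.

\bibitem{Zhu}
Z.~Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. \textbf{287} (2017), 1235--1253.

\end{thebibliography}

\end{document}
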